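\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\o}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[An open image theorem]{An Open Image Theorem for Endomorphisms of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N,d\geq 2$, let $f$ be a very general endomorphism of $\P^N$ of degree $d$,
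and let $K$ be a finitely generated field of characteristic $0$ over which $f$ is
defined. We prove that for every $\beta\in\P^N(K)$ that is neither periodic nor
postcritical, the Galois group of the iterated preimages of $\beta$ has finite
index in the automorphism group of the complete $d^N$-ary tree. The same holds
for a positive proportion of the endomorphisms $F+tG$ over $\Q(t)$, and for these
maps a new prime ramifies at every large level. More generally, the Galois action
on the backward orbit of any finite set has open image. The results are
unconditional.
\end{abstract}

\keywords{Arithmetic Dynamics, Arboreal Galois Representations, Ramification}
\subjclass[2020]{37P05, 37P55; 11R32, 37P20}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$ and let $f:\P^N\to\P^N$ be a morphism
over $K$ given by forms of degree $d\geq 2$. Put $D=d^N$. For $\beta\in\P^N(K)$
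and $n\geq 0$, let
\[K_n=K(f^{-n}(\beta)).\]
The point $\beta$ is \emph{postcritical} if it is a critical value of some
iterate of $f$. If it is not, then its iterated preimages form a complete
$D$-ary rooted tree, and $\Gal(K_n/K)$ embeds in the automorphism group
$\Aut(T_n)$ of the first $n$ levels. The central problem about these groups is to
prove an analog of Serre's open image theorem \cite{Serre}: the index should stay
bounded as $n\to\infty$ unless $f$ or $\beta$ is special. See \cite{Jones} for a
survey.

In dimension one, Odoni \cite{Odoni} and Juul \cite{Juul} showed that the index
is $1$ when the pair $(f,\beta)$ is generic. The problem changes character when
$\beta$ is arbitrary, since $\beta$ may then depend on $f$. Bridy and Tucker
\cite{BT1} proved a Zsigmondy principle for ramification: for a polynomial that is
not postcritically finite, a new prime ramifies in $K_n$ for every large $n$.
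Their theorem holds for non-isotrivial maps over function fields, and over number
fields under the $abc$ conjecture. They went on to prove finite index theorems for
cubic polynomials \cite{BT2}, assuming \emph{eventual stability}, that is, a bound
for the number of Galois orbits in $f^{-n}(\beta)$. Eventual stability is itself a
difficult problem \cite{JL,TZ}. With Doyle, Ghioca, and Hsia they obtained an
unconditional theorem for $x^q+c$ over function fields, where $q$ is a prime power
\cite{BDGHT1}. The same authors posed the finite index question for varieties of
any dimension, and answered it for certain products of unicritical polynomials
\cite{BDGHT2}. For multiplication maps on abelian varieties the answer comes from
Kummer theory \cite{Ribet,Nienhaus}. We know of no earlier theorem that treats all
base points of a higher-dimensional map not built from algebraic groups or from
maps of one variable.

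In this paper we solve the problem for almost every endomorphism of $\P^N$.
Throughout, $N\geq 2$ and $d\geq 2$ are fixed. Call $f$ \emph{generic} if, after
one coefficient has been scaled to $1$, its other coefficients are algebraically
independent over $\Q$. Over $\C$, the maps that are not generic lie in a countable
union of hypersurfaces. Fakhruddin \cite{Fakhruddin} proved the dynamical
Manin--Mumford and Mordell--Lang conjectures for generic maps. Our result for this
class is as follows.

\begin{thm}\label{thm: generic}
Let $K$ be a finitely generated extension of $\Q$, let $f$ be a generic
endomorphism of $\P^N$ of degree $d$ defined over $K$, and let
$\beta\in\P^N(K)$. Then $|\Aut(T_n)|/[K_n:K]$ is bounded as $n\to\infty$ if and
only if $\beta$ is neither periodic nor postcritical.
\end{thm}

Our main theorem needs only one transcendental parameter, and it places no
condition on the base points. The \emph{backward orbit} of a finite set
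$\Sigma\subset\P^N(K)$ is
\[\cO_f^-(\Sigma)=\bigcup_{n\geq 0}f^{-n}(\Sigma)\subset\P^N(\overline K).\]
We view it as a directed graph with edges $x\to f(x)$, and write
$\Aut(\cO_f^-(\Sigma))$ for the profinite group of graph automorphisms that fix
$\Sigma$ pointwise. A \emph{pencil} over a field $k$ is an expression $F+tG$,
where $F$ and $G$ are $(N+1)$-tuples of forms of degree $d$ in
$k[X_0,\dots,X_N]$ and $t$ is an indeterminate. By a prime of a finite extension
of $k(t)$ we mean a place that is trivial on $k$.

\begin{thm}\label{thm: main}
There are distinct primes $p_1,p_2,p_3$ and nonempty open sets $U_a$ of pencils
over $\Q_{p_a}$ ($a=1,2,3$), stable under scaling, with the following property.
Let $f$ be a pencil over a field $k$ of characteristic $0$, and let
$k_0\subset k$ be the field generated by its coefficients. Suppose that for each
$a$, some embedding $k_0\to\Q_{p_a}$ carries $f$ into $U_a$. Then $f$ is an
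endomorphism of $\P^N$ over $k(t)$, and for every finite extension $K$ of $k(t)$
and every nonempty finite set $\Sigma\subset\P^N(K)$ the following hold.
\begin{itemize}
\item[(a)] The image of $\Gal(\overline K/K)$ in $\Aut(\cO_f^-(\Sigma))$ is open.
\item[(b)] For all sufficiently large $n$, some prime of $K$ ramifies in
$K(f^{-n}(\Sigma))$ but in none of the fields $K(f^{-m}(\Sigma))$ with $m<n$.
\end{itemize}
\end{thm}

Theorem \ref{thm: generic} follows because a generic map lies on a generic
pencil. For pencils over $\Q$, the hypothesis is implied by congruence conditions,
and we obtain the following.

\begin{thm}\label{thm: proportion}
Order the pencils with integer coefficients by the largest absolute value of a
coefficient. Those that satisfy the conclusions of Theorem \ref{thm: main}, for
every field $k$ of characteristic $0$, have positive lower density.
\end{thm}

A motivation for \cite{BT1} was the expectation that $[K_n:K]$ grows doubly
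exponentially. For our maps this holds at every base point. In addition, unrelated
base points give almost disjoint towers.

\begin{cor}\label{cor: growth}
Let $K$ and $f$ be as in Theorem \ref{thm: generic} or Theorem \ref{thm: main},
and let $\beta,\beta'\in\P^N(K)$. Then $\log[K_n:K]\geq CD^n$ for some $C>0$ and
all large $n$. If neither of $\beta,\beta'$ lies in the forward orbit of the
other, then $K(\cO_f^-(\beta))\cap K(\cO_f^-(\beta'))$ is finite over $K$.
\end{cor}

The parameter $t$ is essential to the proof. We obtain no open image theorem over
number fields, and we do not treat every non-isotrivial map over a function field.

The outer structure of the proof is classical. One prime gives transitivity
(Proposition \ref{transitive}), a second gives primitivity (Proposition
\ref{primitive}), and a third gives a transposition (Proposition
\ref{transposition}). This pattern is used for special pairs $(f,\beta)$ in work on
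Odoni's conjecture \cite{Looper,BJ}. As in \cite{BT1,BT2}, the transposition is
inertia at a new prime where $\beta$ meets the postcritical locus simply. The work
lies in making these steps succeed in higher dimension and for an arbitrary
$\beta$. We use the Kronecker substitution
$\xi\mapsto(\xi,\xi^d,\dots,\xi^{d^{N-1}})$ to make $f^{-1}$ degenerate
$p$-adically to a correspondence of degree $D$ in one variable. All but countably
many backward orbits are eventually governed by this correspondence (Lemma
\ref{index}), and Eisenstein arguments in the spirit of \cite{JL} then give
eventual stability. The transposition is the hardest step. The postcritical
hypersurfaces have exponentially many branches, and we need a value of $t$ at
which $\beta$ lies on exactly one of them. We find it near a Cantor set of
parameters, using $p$-adic forms of the invariant cones and invariant manifolds of
hyperbolic dynamics (Lemmas \ref{separation} and \ref{steady}). This step was
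suggested by the monodromy of the shift locus studied by Blanchard, Devaney, and
Keen \cite{BDK}.

\section{Preliminaries}

The \emph{children} of a point $y$ are the points of $f^{-1}(y)$, and $y$ is their
\emph{parent}. A \emph{ray} from $y$ is a sequence $(\gamma_n)_{n\geq 0}$ with
$\gamma_0=y$ and $f(\gamma_{n+1})=\gamma_n$. We write $a_n\gg b_n$ if $a_n/b_n$ is
bounded below by a positive constant, which may depend on everything except $n$.

\subsection{Three model maps}
Put $e=(d-1)d^{N-1}+1$, so that $D/2<e<D$ and $\gcd(e,D)=1$. For each
\emph{type} $a\in\{1,2,3\}$ we define $\phi=(\phi_0:\dots:\phi_N)$ and a
polynomial $h$ by
\[\phi_0=X_0^d,\qquad \phi_j=X_jX_0^{d-1}-X_{j-1}^d\quad(2\leq j\leq N),\]
and
\[
\begin{array}{c|l|l}
a&\phi_1&h(\xi)\\ \hline
1&X_N^d&\xi^D\\
2&X_N^d-X_1X_N^{d-1}&\xi^D-\xi^e\\
3&X_N^d-DX_1X_0^{d-1}+(D-1)X_0^d&\xi^D-D\xi+D-1.
\end{array}
\]
The $\phi_j$ have no common zero in any characteristic. Let
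\[c(\xi)=(1:\xi:\xi^d:\dots:\xi^{d^{N-1}}),\qquad o=c(0).\]
For any ring $A$ and any $z\in A$, the map $c$ gives an isomorphism of schemes
\begin{equation}\label{fiber}
\Spec A[\xi]/(h(\xi)-z)\;\cong\;\phi^{-1}(1:z:0:\dots:0).
\end{equation}
Let $\Lambda_i=\{X_{i+1}=\dots=X_N=0\}$ and $Y_i=\phi^{-1}(\Lambda_i)$. Then
$Y_i$ has pure dimension $i$ and degree $d^{N-i}$. As sets, $Y_1=c(\P^1)$ and
$Y_0=c(h^{-1}(0))$.

In type $3$ we have $h(\zeta)=(D-1)(1-\zeta)$ at each root $\zeta$ of $h'$. So
$h$ has a double root at $1$ and simple roots $\theta_1,\dots,\theta_{D-2}$. We
put $P_0=c(1)$ and $P_i=c(\theta_i)$.

\subsection{General position}
Given linear forms $\ell_0,\dots,\ell_N$, we write
\[Z_i=\{\ell_0=\dots=\ell_{i-1}=0\},\qquad \rho=\ell_1/\ell_0,\qquad r=\rho\circ c.\]
For $1\leq i\leq N$, the points of $S_i=Y_i\cap Z_i$ are called \emph{saddles}.
A \emph{companion} of a saddle $s$ is a point $s'\neq s$ with
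$\phi(s')=\phi(s)$. Let $E$ be the set of nonzero zeros and poles of $r$.

\begin{lem}\label{position}
For each type there are linear forms $\ell_0,\dots,\ell_N$ over $\Z$ with the
following properties.
\begin{itemize}
\item[(a)] $Y_i\cap Z_{i+1}=\emptyset$ for $0\leq i\leq N$. In particular the
$\ell_j$ form a basis and $\deg r=d^{N-1}$.
\item[(b)] For $1\leq i\leq N$, the intersection $Y_i\cap Z_i$ is transversal. Each saddle has $D-1$
companions, and each companion $s'$ satisfies $\ell_0(s')\neq 0$ and
$\rho(s')\notin\rho(Y_0)$.
\item[(c)] The function $r$ takes distinct values at distinct roots of $h$, and is
unramified at these roots.
\item[(d)] In types $1$ and $2$, $r(0)=0$.
\item[(e)] In type $1$, $r(\infty)\neq 0,\infty$, and no quotient of two distinct
elements of $E$ has order dividing a power of $d$.
\item[(f)] In type $3$, the covectors $d\rho\circ(d\phi_{P_i})^{-1}$ with
$1\leq i\leq D-2$ span the cotangent space at $o$.
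\end{itemize}
Moreover, there are infinitely many primes $p>D$ such that distinct roots of $h$
remain distinct modulo $p$ and (a)--(f) hold over $\overline\F_p$.
\end{lem}

\begin{proof}
Conditions (a) and (c) clearly hold for general $\ell_j$. Let $\Lambda_i^\circ$ be
the complement in $\Lambda_i$ of the branch locus of $\phi$. It is nonempty for
$i\geq 1$, by \eqref{fiber}. By Bertini's theorem, a general $Z_i$ meets $Y_i$
transversally in points lying over $\Lambda_i^\circ$. Let $V_i$ be the variety of
pairs $(s,s')$ with $s\neq s'$ and $\phi(s)=\phi(s')\in\Lambda_i^\circ$. It is
finite \'etale over $\Lambda_i^\circ$, so each of its components contains a
component of $V_1$.

Fix $P=c(\theta)\in Y_0$. We claim that $s,s',P$ span a plane at a general point
of each component of $V_i$. It is enough to check this for $i=1$, where
$(s,s')=(c(\xi),c(\xi'))$ and $(h(\xi)-h(\xi'))/(\xi-\xi')=0$. Each component has
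a branch on which $\xi\to\infty$ and $\xi'/\xi\to\zeta$, with $\zeta^D=1$ and
$\zeta\neq 1$. Collinearity would give
\[\frac{\xi^d-\theta^d}{\xi-\theta}=\frac{\xi'^d-\theta^d}{\xi'-\theta},\]
and hence $\zeta^{d-1}=1$. This is impossible, which proves the claim.

For a fixed pair $(s,s')$, the condition $s\in Z_i$ defines a linear space of
codimension $i$ in the space of tuples $(\ell_j)$. So a general tuple satisfies it
for no pair in a given subvariety of $V_i$ of dimension less than $i$. If
$s,s',P$ span a plane, then neither $\ell_0(s')$ nor
$\ell_1(s')\ell_0(P)-\ell_0(s')\ell_1(P)$ vanishes identically on that linear
space. Since $\dim V_i=i$, condition (b) holds for general $\ell_j$.

Subtracting a multiple of $\ell_0$ from $\ell_1$ preserves (a)--(c). They
therefore hold on a dense open subset of the space of tuples with $\ell_1(o)=0$,
which gives (d). A general tuple in this space has $r(\infty)\neq0,\infty$. If the
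$\ell_j$ are rational, the elements of $E$ have bounded degree over $\Q$, so only
finitely many roots of unity $\zeta\neq1$ need to be excluded in (e). For such a
$\zeta$ and any $\xi\neq0$, the points $o,c(\xi),c(\zeta\xi)$ span a plane, because
$\zeta^{d-1}\neq1$. Thus $\xi,\zeta\xi\in E$ is a condition of codimension $2$ on
the tuple, and a general tuple satisfies it for no $\xi$.

Condition (f) is open, so it suffices to verify it for $\rho=X_1/X_0$. In the
standard affine coordinates $x_j$ on the source and $z_j$ on the target, we have
at $c(\xi)$
\[h'(\xi)\,dx_1=dz_1-\sum_{j=2}^N d^{N-j+1}\xi^{D-d^{j-1}}dz_j.\]
A nonzero tangent vector killed by all the covectors in (f) would thus give a
nonzero polynomial in $\xi^d$, of degree at most $D-2$ in $\xi$, vanishing at
$\theta_1,\dots,\theta_{D-2}$. It would be a constant multiple of
$h(\xi)/(\xi-1)^2=\xi^{D-2}+2\xi^{D-3}+\cdots$, which is not a polynomial in
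$\xi^d$. We may now choose rational $\ell_j$ and clear denominators.

All the conditions except the last part of (e) persist modulo almost every prime.
For that part, take $A$ large. By the Chebotarev density theorem, infinitely many
$p$ split completely in $\Q(E)$ and satisfy $p\not\equiv1\pmod{q^A}$ for every
prime $q\mid d$, since the excluded congruence classes have small density. For
such $p$ the quotients in (e) lie in $\F_p^\times$. If one of them has order
dividing a power of $d$, then its $d^A$-th power is $1$, and this happens for only
finitely many $p$.
\end{proof}

\subsection{Reduction types}\label{types}
For each type $a$, fix forms $\ell_j$ and a prime $p=p_a$ as in Lemma
\ref{position}, with $p_1,p_2,p_3$ distinct. Define a linear map
\[B=(\ell_0,\;b,\;p^2\ell_2,\;\dots,\;p^N\ell_N),\qquad
b=\begin{cases}t\ell_1&\text{if }a=1,\\ p\ell_1&\text{if }a=2,\\
p(\ell_1-t\ell_0)&\text{if }a=3.\end{cases}\]
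A pencil $f$ over $\Q_p$ has \emph{type $a$} if some multiple $g$ of $B\circ f$ by
an element of $\Q_p(t)^\times$ has coefficients in $\Z_p[t]$ (in $\Z_p[t,t^{-1}]$
if $a=1$) and satisfies
\[g\equiv\phi\pmod{p^2}.\]
Then $f$ is a morphism, and $f(x)=y$ if and only if $g(x)=B(y)$. Let $U_a$ be the
interior of the set of pencils of type $a$. It is stable under scaling. It
contains $tB^{-1}\circ\phi$ if $a=1$, and $B^{-1}\circ\phi$ otherwise.

Let $f$ have type $a$. In types $1$ and $2$ we consider points over
$\overline{\Q_p(t)}$, with a fixed extension $v$ of the Gauss valuation,
normalized by $v(p)=1$. In type $3$ we consider points over $\C_p$, with $t$
specialized to an element of the valuation ring. A bar denotes reduction. Since
$g$ has good reduction, the children of $y$, counted with multiplicity, reduce to
the fiber of $\phi$ over $\overline{B(y)}$, counted with multiplicity. The
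\emph{index} of $y$ is the least $i$ such that $\ell_i(\bar y)\neq0$.

\begin{lem}\label{index}
Let $y$ have index $i$.
\begin{itemize}
\item[(a)] Suppose that $i=0$. Then every child $x$ of $y$ satisfies
\[x\equiv c(\xi),\qquad h(\xi)\equiv b(y)/\ell_0(y)\pmod{p^2},\]
where $\xi=\xi(x)$ is the value of $X_1/X_0$ at $x$. In types $2$ and $3$, the
reductions of the children are exactly the points of $Y_0$, and all children have
index $0$.
\item[(b)] Suppose that $i\geq1$. Then the children of $y$ reduce into $Y_i$ and
have index at most $i$. If some child has index $i$, then it reduces to a saddle
in $S_i$, the point $y$ has $D$ distinct children, and the other $D-1$ children
reduce to companions and have index $0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{fiber}, taken modulo $p^2$, and from
$Y_0\cap Z_1=\emptyset$. In (b), the $i$th coordinate of $B(y)$ has strictly larger
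absolute value than the later ones. So $\overline{B(y)}\in\Lambda_i$, and the rest
follows from Lemma \ref{position}(a) and (b).
\end{proof}

\section{Criteria for transitivity and primitivity}

We begin with the correspondence in one variable that arises in type $1$. In the
next lemma, $r$ is the function of type $1$, reduced modulo $p$. Recall that
$p\nmid D$.

\begin{lem}\label{tower}
Let $\kappa$ be a finite extension of $\overline\F_p(t)$ and let
$\xi_0\in\P^1(\kappa)$. Consider the sequences $(\xi_n)_{n\geq0}$ in
$\P^1(\overline\kappa)\setminus\{0\}$ that satisfy
\[\xi_{n+1}^D=t\,r(\xi_n),\]
and write $\kappa_n=\kappa(\xi_1,\dots,\xi_n)$. Only finitely many of these
sequences fail to satisfy $[\kappa_n:\kappa]\gg D^n$, and those that fail have no
term equal to $\infty$.
\end{lem}

\begin{proof}
Call a sequence \emph{small} if the bound fails. Let $w$ be a valuation of
$\overline\kappa$ with $w(t)\geq0$ and $w(\xi_n)>0$. Since $r$ has a simple zero at
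$0$,
\[w(\xi_{n+j})-\frac{w(t)}{D-1}=D^{-j}\Bigl(w(\xi_n)-\frac{w(t)}{D-1}\Bigr)
\qquad(j\geq0).\]
For a small sequence the right side vanishes, since otherwise the ramification
index of $w$ in $\kappa_{n+j}$ would be $\gg D^j$. It follows that a small sequence
has no term $\infty$, because $\xi_{n-1}=\infty$ gives $w(\xi_n)=w(t)/D$ at a zero
of $t$. It also follows that no $\xi_n$ has a zero at which $w(t)=0$. Fix a zero
$\alpha\neq0$ of $r$, which exists because $\deg r\geq2$. Then, for a small
sequence, $\xi_n\neq\alpha$ and every zero of $\xi_n-\alpha$ lies over $t=0$ or
$t=\infty$.

For each of the finitely many places of $\kappa$ over $t=0$ or $t=\infty$, choose
one extension $w$ of its normalized valuation to $\overline\kappa$. Let $\cW$ be
the set of these. Call a finite solution $(\xi_0,\dots,\xi_n)$ of the recursion in
$\overline\kappa^\times$ \emph{$w$-special} if $\xi_n$ reduces into $E$ at $w$. We
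claim that of any two $w$-special sequences, one is an initial segment of the
other.

First, every term of a $w$-special sequence reduces into $E\cup\{0\}$. This
follows by descending induction. If $w(t)>0$ and $\xi_j$ reduces into $E$, then
$\xi_{j-1}$ reduces to a pole of $r$. If $w(t)<0$ and $w(\xi_j)\geq0$, then
$\xi_{j-1}$ reduces to a zero of $r$. Now suppose that two $w$-special sequences
first differ in position $j$. Then $\xi_j'/\xi_j$ is a nontrivial $D$th root of
unity. As long as $\xi_i$ and $\xi_i'$ reduce to $0$, the quotient
$(\xi'_{i+1}/\xi_{i+1})^D$ has the same reduction as $\xi_i'/\xi_i$. So there is an
$i\geq j$ for which $\xi_i$ and $\xi_i'$ reduce to distinct elements of $E$ whose
quotient has order dividing a power of $D$. This contradicts Lemma
\ref{position}(e) and proves the claim.

Put $J=3|\cW|$. Call $n$ \emph{bad} if, for some $w\in\cW$, there is a $w$-special
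sequence ending in position $n$ with $w(r(\xi_n))>D^J|w(t)|$. In every continuation
of that sequence, the terms $\xi_{n+1},\dots,\xi_{n+J}$ reduce to $0$. By the
claim, no $w$-special sequence ends in one of these $J$ positions. Hence the bad
integers have upper density at most $1/3$, and there are infinitely many $n$ such
that neither $n$ nor $n+1$ is bad.

Let $(\xi_n)$ be small. The degree of $\xi_n$ as an element of the function field
$\kappa_n$ is
\[\sum_{w\in\cW}\ \sum_{\sigma}\max\bigl(0,w(\sigma\xi_n-\alpha)\bigr),\]
where $\sigma$ runs over the $\kappa$-embeddings $\kappa_n\to\overline\kappa$. By
the claim, at most one $\sigma$ contributes for each $w$. So if $n$ is not bad,
this degree is at most $C=D^J\sum_w|w(t)|$. If $n+1$ is not bad either, then
$t=\xi_{n+1}^D/r(\xi_n)$ has degree at most $DC(1+\deg r)$ in $\kappa_{n+1}$.
Therefore $[\kappa_n:\kappa]$ is bounded, and $(\xi_n)$ has finitely many
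conjugates over $\kappa$.

Two consecutive terms cannot both be constant, so the sum above is nonzero for
infinitely many $n$. Hence, for some $w$, some conjugate of $(\xi_n)$ has
infinitely many $w$-special initial segments. By the claim, there is at most one
such sequence for each $w$. The lemma follows.
\end{proof}

\begin{prop}\label{transitive}
Let $f$ have type $1$, let $K$ be a finite extension of $\Q_p(t)$, and let
$\beta\in\P^N(K)$. Then all but countably many rays $(\gamma_n)$ from $\beta$
satisfy $[K(\gamma_n):K]\gg D^n$.
\end{prop}

\begin{proof}
Call a ray small if the bound fails. By Lemma \ref{index}, every ray either
eventually has constant index at least $2$, or eventually reduces into
$Y_1\setminus\{o\}$, or eventually reduces to $o$. There are countably many finite
initial segments of rays. A ray of the first kind is determined by such a segment,
by Lemma \ref{index}(b).

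Suppose that $\bar\gamma_n=c(\xi_n)$ with $\xi_n\neq0$ for all $n\geq m$. Then
$\xi_{n+1}^D=t\,r(\xi_n)$, and the residue field of $K(\gamma_n)$ contains
$\xi_m,\dots,\xi_n$. If the ray is small, Lemma \ref{tower} leaves finitely many
possibilities for $(\xi_n)_{n\geq m}$ once $\gamma_m$ is given, and no $\xi_n$ is
$0$ or $\infty$. The children of each $\gamma_n$ with $n\geq m$ then have distinct reductions, so
the sequence $(\xi_n)$ determines the ray.

Finally suppose that $\bar\gamma_n=o$ for all large $n$, and put
$\xi_n=\xi(\gamma_n)$. By Lemma \ref{index}(a), we have
$\xi_{n+1}^D\equiv t\,r(\xi_n)\pmod{p^2}$ for large $n$. If $v(\xi_n)<2$ for such
an $n$, then $v(\xi_{n+j})=D^{-j}v(\xi_n)>0$, and the ray is not small. So a small
ray satisfies $\gamma_n\equiv o\pmod{p^2}$ for all $n$ from some $m$ on. We show
that $\gamma_m$ determines such a ray. Use the coordinates $x_j=X_j/X_0$ with the
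maximum norm, and put $G_j=g_j/g_0$. Then
\[G_1(\gamma_{n+1})=t\rho(\gamma_n),\qquad
G_j(\gamma_{n+1})=p^j(\ell_j/\ell_0)(\gamma_n)\quad(j\geq2).\]
On the set of points congruent to $o$ modulo $p$, the functions $G_1$ and
$G_j-x_j$ $(j\geq2)$ are $|p|$-Lipschitz. Let $(\gamma_n')$ be a second such ray
with $\gamma'_m=\gamma_m$, and let $\delta=\sup_{n\geq m}\|\gamma_n-\gamma_n'\|$.
The equations give $|x_j(\gamma_n)-x_j(\gamma_n')|\leq|p|\delta$ for $j\geq2$ and
$|\rho(\gamma_n)-\rho(\gamma_n')|\leq|p|\delta$. Since
$(\partial\rho/\partial x_1)(o)=r'(0)$ is a unit, the same bound holds for $x_1$.
Thus $\delta\leq|p|\delta$, and $\delta=0$.
\end{proof}

\begin{prop}\label{primitive}
Let $f$ have type $2$, let $K$ be a finite extension of $\Q_p(t)$, and let
$\beta\in\P^N(K)$. There is a ray $(\gamma_n)$ from $\beta$ such that, for all large
$n$, the point $\gamma_n$ has $D$ children, and some subgroup of
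$\Gal(\overline K/K(\gamma_n))$ fixes $D-e$ of them and permutes the other $e$
transitively.
\end{prop}

\begin{proof}
By Lemma \ref{index}, a point of positive index has a child of smaller index.
So we can choose a ray and an $m$ with $\bar\gamma_m=c(1)$ and $\bar\gamma_n=o$ for
all $n>m$. We have $v(\rho(\gamma_m))=0$ by Lemma \ref{position}(c) and (d). Lemma
\ref{index}(a) now gives, by induction on $j$,
\[v(\rho(\gamma_{m+j}))=v(\xi(\gamma_{m+j}))=\frac1e+\dots+\frac1{e^j}<1
\qquad(j\geq1).\]
This fraction has denominator exactly $e^j$. Hence the orbit of $\gamma_n$ under
the inertia group $I$ of $v$ over $K$ has size $\gg e^n$. For $n\geq m$, the
stabilizer of $\gamma_n$ in $I$ fixes the $D-e$ children that correspond to the
simple roots of $h$, and it permutes the at most $e$ children that reduce to $o$.
So the orbit of $\gamma_{n+1}$ under this stabilizer has size at most $e$, and the
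size must equal $e$ for all large $n$.
\end{proof}

\section{A criterion for ramification}

Call a finite set $\Sigma$ \emph{free} if the sets $L_n=f^{-n}(\Sigma)$, $n\geq0$,
are pairwise disjoint and $|L_n|=D^n|\Sigma|$. This section is devoted to the
following statement.

\begin{prop}\label{transposition}
Let $f$ have type $3$, let $K$ be a finite extension of $\C_p(t)$, let
$\Sigma\subset\P^N(K)$ be free, and let $\beta\in\Sigma$. For every sufficiently
large $n$ there are $\tau\in\C_p$ and a $\C_p(t)$-embedding
$K\to\C_p((t-\tau))$ with the following property. The absolute Galois group of
$\C_p((t-\tau))$ acts on $L_{n+1}$ as the group generated by a single
transposition, which exchanges two children of a point of $f^{-n}(\beta)$.
\end{prop}

\subsection{Inverse branches}
Let $\o$ be the valuation ring of $\C_p$ and $\fm$ its maximal ideal. We identify
the points of index $0$ with $\o^N$, with the maximum norm, by means of the
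coordinates $y_j=\ell_j(y)/\ell_0(y)$. Thus $y_1=\rho(y)$. Let
$R=\o\langle t,y_1,\dots,y_N\rangle$ be the ring of restricted power series. Its
elements are $1$-Lipschitz functions on $\o^{N+1}$.

The fiber of $g$ over $B(y)=(1:p(y_1-t):p^2y_2:\dots:p^Ny_N)$ is finite and locally
free of rank $D$ over $R$. By \eqref{fiber} and Nakayama's lemma, it is
$\Spec R[\xi]/(\chi)$ for a monic polynomial $\chi$, and the child $x$ that
corresponds to a root $\xi$ satisfies
\begin{equation}\label{chi}
x=c(\xi)+p^2\Pi(t,y,\xi),\qquad \chi\equiv h(\xi)-p(y_1-t)\pmod{p^2},
\end{equation}
with $\Pi\in R[\xi]^N$. By Hensel's lemma, $\chi$ has a root in $R$ congruent to
each $\theta_i$ modulo $p$. These roots give children
\[\psi_i(t,y)\equiv P_i\pmod{pR^N}\qquad(1\leq i\leq D-2).\]
The remaining quadratic factor of $\chi$ is congruent to $(\xi-1)^2$ modulo $p$.
We write it as
\begin{equation}\label{quadratic}
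(\xi-1-p\mu)^2-p\lambda/c_0,\qquad \mu,\lambda\in R,
\end{equation}
where $c_0=h''(1)/2=D(D-1)/2$ is a unit. Evaluating $\chi$ at $\xi=1$ modulo $p^2$
gives
\begin{equation}\label{lambda}
\lambda(t,y)\equiv y_1-t\pmod{pR}.
\end{equation}
A point $y\in\o^N$ is a critical value of $f$ at the parameter $t$ if and only if
$\lambda(t,y)=0$.

From now on, $t$ lies in the disc $\DD_0=\{|t-\rho(P_1)|\leq|p|\}$. If $y$ reduces
to $P_2$, then $\lambda(t,y)$ reduces to $\rho(P_2)-\rho(P_1)\neq0$. Fixing a square
root of this residue, we obtain from \eqref{quadratic} one more analytic branch
$\psi_0(t,y)$. It is defined for $y$ reducing to $P_2$, and it reduces to $P_0$.
Each of $\psi_0,\dots,\psi_{D-2}$ is $|p|^{1/2}$-Lipschitz in $(t,y)$. We often
omit $t$ from the notation.

Call two points $y,y'\in\o^N$ \emph{separated} if $|y_1-y_1'|=\|y-y'\|>0$.

\begin{lem}\label{separation}
Fix $t\in\DD_0$ and let $y,y'\in\o^N$.
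\begin{itemize}
\item[(a)] If $y,y'$ are separated, then
$|\lambda(t,y)-\lambda(t,y')|=\|y-y'\|$. In particular they are not both critical
values.
\item[(b)] Suppose that $y,y'$ are separated or equal, and let $x\neq x'$ be
children of $y$ and $y'$ respectively. Then $x,x'$ are separated and
$\|x-x'\|\geq|p|\,\|y-y'\|$.
\item[(c)] If $\psi_i$ is defined at $y$ and $y'$, then every child of $y'$ other
than $\psi_i(y')$ is separated from $\psi_i(y)$.
\item[(d)] If $y\neq y'$, then $\psi_i(y)$ and $\psi_i(y')$ are separated for some
$i\in\{1,\dots,D-2\}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{lambda}. Let $x\neq x'$ be any children of $y,y'$,
corresponding to roots $\xi,\xi'$. By Lemma \ref{position}(c),
\[|r(\xi)-r(\xi')|=\|c(\xi)-c(\xi')\|=|\xi-\xi'|.\]
So \eqref{chi} shows that $x,x'$ are separated, at distance $|\xi-\xi'|$, whenever
\begin{equation}\label{test}
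|\xi-\xi'|\geq|p|\,\|y-y'\|.
\end{equation}
In (b), inequality \eqref{test} holds because
\[|\xi-\xi'|\geq|\chi(y,\xi')|=|\chi(y,\xi')-\chi(y',\xi')|=|p|\,\|y-y'\|.\]
In (c), it holds because $|\xi-\xi'|\geq|p|^{1/2}$.

For (d), let $z=(p^j(y_j-y_j'))_{1\leq j\leq N}$, a nonzero vector. For $i\geq1$ we
have $\psi_i(y)-\psi_i(y')=M_iz$, where $M_i$ is an integral matrix congruent to
$(d\phi_{P_i})^{-1}$ modulo $\fm$. By Lemma \ref{position}(f), the first coordinate
of $M_iz$ has absolute value $\|z\|$ for some $i$.
\end{proof}

\subsection{A Cantor set of parameters}
A finite or infinite word in the letters $0,\dots,D-2$ is \emph{admissible} if each
$0$ is followed by a $2$. For a finite admissible word $w=w_1\cdots w_j$, put
$\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_j}$ and $|w|=j$. Then
\begin{equation}\label{contract}
\|\psi_w(t,y)-\psi_w(t',y')\|\leq
\max\bigl(|p|^{1/2}|t-t'|,\ |p|^{j/2}\|y-y'\|\bigr).
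\end{equation}
So an infinite admissible word $\omega$ defines a point
$z_\omega(t)=\lim_j\psi_{\omega_1\cdots\omega_j}(t,y)$, independent of $y$, where
the limit is over admissible prefixes. If $\omega$ begins with $1$, then
$t\mapsto t+\lambda(t,z_\omega(t))$ is a contraction of $\DD_0$, by \eqref{lambda}.
Let $t_\omega$ be its fixed point, and let $\cM$ be the set of all $t_\omega$. The
map $\omega\mapsto t_\omega$ is continuous.

Suppose that $\omega\neq\omega'$ begin with $1$, and that their longest common
prefix has length $j$. The tails after this prefix define points with distinct
reductions in $Y_0$, and these are separated by Lemma \ref{position}(c). The map
$t\mapsto\lambda(t,z_{\omega'}(t))$ is an isometry, so Lemma \ref{separation}(a) and
(b) give
\begin{equation}\label{spacing}
|t_\omega-t_{\omega'}|=\|z_\omega(t_\omega)-z_{\omega'}(t_\omega)\|\geq|p|^j.
\end{equation}
The number $A_n$ of admissible words of length $n$ satisfies
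$A_n=(D-2)A_{n-1}+A_{n-2}$. Since $D-2\geq d^{N-1}$, we have
\begin{equation}\label{entropy}
A_n/d^{(N-1)n}\to\infty.
\end{equation}
(The letter $0$ is included only to make this true when $N=d=2$.)

\subsection{Points of positive index}
Let $K$ and $\Sigma$ be as in Proposition \ref{transposition}. Call $\tau\in\DD_0$
\emph{ordinary} if $K$ is unramified over $t=\tau$ and, at every prime of $K$ above
$\tau$, the set $\Sigma$ specializes to a free set of the same size. Each level
excludes finitely many parameters, so all but countably many $\tau$ are ordinary.
In particular, every admissible word beginning with $1$ is a prefix of some
$\omega$ with $t_\omega$ ordinary.

Choose an ordinary point of $\cM$ and a prime of $K$ above it. The curve with
function field $K$ has an analytic section through this prime over a small closed
disc $\DD\subset\DD_0$. For each $\tau\in\DD$ the section gives an embedding
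$K\to\C_p((t-\tau))$ and specialized sets $L_n(\tau)$. To \emph{shrink} $\DD$ is to
replace it by a smaller closed disc centered at an ordinary point of
$\cM\cap\DD$. By the inverse function theorem we can shrink $\DD$ so that the
points of any finitely many $L_n$ are given by power series that converge on $\DD$
and have constant reduction.

We have no control over the position of $\Sigma$. A ray might therefore keep a
positive index for a long time and then enter $\o^N$ at an arbitrary point. The
next lemma rules this out. Call a point \emph{steady} if some ray from it has
constant index. By Lemma \ref{index}:
\begin{itemize}
\item every point of index $0$ is steady, and so is every child of a steady point;
\item a steady point of positive index is not a critical value, and each of its
children reduces to a saddle or a companion.
\end{itemize}

\begin{lem}\label{steady}
After shrinking $\DD$, there is an $m$ such that every point of $L_m(t)$ is steady
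for every $t\in\DD$.
\end{lem}

\begin{proof}
Let $u$ be a point of some $L_n$ that is analytic on $\DD$, with constant reduction
and of index $i$. It suffices to show that, after shrinking, there is an $l$ such
that all points of $f^{-l}(u(t))$ are steady for all $t\in\DD$. We use induction on
$i$, the case $i=0$ being trivial.

Let $i\geq1$, and let $\cM'$ be the set of ordinary points of $\cM\cap\DD$. Suppose
that $u(\tau)$ is not steady for some $\tau\in\cM'$. By Lemma \ref{index}(b), there
is an $l$ such that all points of $f^{-l}(u(\tau))$ have index less than $i$. We
shrink $\DD$ about $\tau$ and apply the induction hypothesis to these points in
turn. So we may assume that $u(\tau)$ is steady for all $\tau\in\cM'$. We will show
that $u(t)$ is then steady for all $t\in\DD$.

Put $\ell_1'=\ell_1-t\ell_0$ and $\ell_j'=\ell_j$ for $j\neq1$. Let
$\eta_j=\ell_j'/\ell_i'$ and $G_j=g_j/g_i$. Note that $\phi_i$ does not vanish on
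$S_i$, because $Y_{i-1}\cap Z_i=\emptyset$. If $y$ has index $i$ and $x$ reduces into
$S_i$, then $f(x)=y$ is equivalent to the two systems
\begin{align}
\eta_j(y)&=p^{i-j}G_j(x)\qquad(j<i),\label{first}\\
G_j(x)&=p^{j-i}\eta_j(y)\qquad(j>i).\label{second}
\end{align}
By the transversality in Lemma \ref{position}(b), the $N$ functions
$(\eta_j)_{j<i}$, $(G_j)_{j>i}$ identify the residue class of each point of $S_i$
isometrically with $\fm^N$. The inverse map is given by power series with
coefficients in $\o\langle t\rangle$.

Let $\sigma=(s_1,s_2,\dots)$ be a sequence in $S_i$, and put $x_0=u(t)$. We look for
points $x_n$ reducing to $s_n$ such that, for all $n\geq1$, system \eqref{first}
holds for $(y,x)=(x_n,x_{n+1})$ and system \eqref{second} holds for
$(y,x)=(x_{n-1},x_n)$. These equations express the $N$ coordinates of $x_n$ as $p$
times integral power series in those of its neighbors. They form a fixed point
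problem for a contraction of ratio $|p|$ in the supremum norm. So there is a unique
solution for each $t$. The same argument in the ring of convergent power series on
$\DD$ shows that the solution $(x_n^\sigma(t))$ is analytic. Put
\[\Theta_\sigma(t)=\bigl(\eta_j(u(t))-p^{i-j}G_j(x_1^\sigma(t))\bigr)_{j<i}.\]
Then $u(t)$ begins a ray with successive reductions $s_1,s_2,\dots$ if and only if
$\Theta_\sigma(t)=0$.

Suppose that $\sigma$ and $\sigma'$ agree in their first $n$ terms, and let
$\delta_k$ be the distance from $x_k^\sigma(t)$ to $x_k^{\sigma'}(t)$. Then
$\delta_0=0$, $\delta_{n+1}\leq1$, and
$\delta_k\leq|p|\max(\delta_{k-1},\delta_{k+1})$ for $1\leq k\leq n$. By induction
$\delta_k\leq|p|\delta_{k+1}$ for these $k$, and so
\begin{equation}\label{close}
\sup_{\DD}\|\Theta_\sigma-\Theta_{\sigma'}\|\leq|p|^n.
\end{equation}

It remains to prove that some $\Theta_\sigma$ vanishes identically. Suppose that
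none does. For $\tau\in\cM'$, let $\sigma(\tau)$ be the sequence of reductions of the
unique ray of constant index from $u(\tau)$. It depends continuously on $\tau$,
because reductions at a given level are constant near an ordinary point. Let
$\nu\geq1$ be the least order of vanishing at $\tau$ of a coordinate of
$\Theta_{\sigma(\tau)}$, as $\tau$ runs over $\cM'$. Choose a point $\tau_0$ and a
coordinate for which it is attained, and let $H_\sigma$ be the $(\nu-1)$th
derivative of that coordinate of $\Theta_\sigma$. Then
\[H_{\sigma(\tau)}(\tau)=0\ \text{ for all }\tau\in\cM',\qquad
H'_{\sigma(\tau_0)}(\tau_0)\neq0.\]
Differentiation is a bounded operator on convergent power series. So the functions
$H_\sigma$, and their difference quotients, satisfy \eqref{close} up to a constant
factor. For $\tau,\tau'\in\cM'$ near $\tau_0$, it follows that
\begin{align*}
|H'_{\sigma(\tau_0)}(\tau_0)|\,|\tau-\tau'|
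&=|H_{\sigma(\tau)}(\tau')-H_{\sigma(\tau)}(\tau)|\\
&=|H_{\sigma(\tau)}(\tau')-H_{\sigma(\tau')}(\tau')|.
\end{align*}
Hence there is a constant $C$ such that $|\tau-\tau'|\leq C|p|^n$ whenever
$\sigma(\tau)$ and $\sigma(\tau')$ agree in their first $n$ terms. Since
$|S_i|\leq d^{N-1}$, a fixed neighborhood of $\tau_0$ in $\cM'$ is covered by
$d^{(N-1)n}$ discs of radius $C|p|^n$, for every $n$.

On the other hand, this neighborhood contains every ordinary $t_\omega$ for which
$\omega$ begins with a certain admissible word $W$. By \eqref{spacing}, it contains
$A_n$ points at mutual distance at least $|p|^{|W|+n}$, for every $n$. This
contradicts \eqref{entropy}.
\end{proof}

\subsection{Isolating a critical value}
We can now produce the transposition.

\begin{proof}[Proof of Proposition \ref{transposition}]
Apply Lemma \ref{steady}, increase $m$ by $2$, and shrink $\DD$ so that the points
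of $L_m$ are analytic with constant reduction. For $n\geq m$ and $t\in\DD$, every
point of $L_n(t)$ is now a child of a steady point. So if such a point has index
$0$, then either it reduces to a companion, or it reduces into $Y_0$ and its parent
has index $0$. Let $L$ be the set of points of $L_m$ of index $0$. Every steady
point has a child of index $0$, so we can choose $u\in f^{-m}(\beta)$ that reduces
into $Y_0$. Let $t_\omega$ be the center of $\DD$. Put $q=D-2\geq2$, and let $I^j$
be the set of words of length $j$ in the letters $1,\dots,q$. We make three choices,
in order.

First, choose $l_0$ such that $|L|\sum_{l>l_0}q^{-l}<1/4$.

Second, for $j_0\geq l_0$, call a word $v=v_1\cdots v_{j_0}\in I^{j_0}$
\emph{useful} if, at the parameter $t_\omega$, the points
\begin{equation}\label{useful}
\psi_v(u)\quad\text{and}\quad\psi_{v_1\cdots v_{j_0-l}}(u')
\end{equation}
are separated for all $0\leq l\leq l_0$ and $u'\in L$ with $(l,u')\neq(0,u)$. Fix
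$(l,u')$ and choose the letters of $v$ at random, starting from the right. The first
$l$ choices take $u$ to a point different from $u'$, because $t_\omega$ is ordinary.
By Lemma \ref{separation}(d), each later choice separates the two points with
probability at least $1/q$. By Lemma \ref{separation}(b), they then remain
separated. So we can choose $j_0$ such that at least half of the words in $I^{j_0}$
are useful. Separation is an open condition. We shrink $\DD$ about $t_\omega$ so
that, for useful $v$, all these pairs are separated at every $t\in\DD$.

Third, let $W$ be a long admissible prefix of $\omega$. By \eqref{lambda} and
\eqref{contract}, we can choose it so that, for every $u'\in L$ and every word $v$
in the letters $1,\dots,q$, the map
\[t\mapsto t+\lambda\bigl(t,\psi_{Wv}(t,u'(t))\bigr)\]
is a contraction of $\DD$ into itself. Then $\lambda(t,\psi_{Wv}(t,u'(t)))$ has
exactly one zero $\tau(v,u')$ in $\DD$, and this zero is simple.

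Let $n$ be large and put $j=n-m-|W|$. A \emph{candidate} is a word $v\in I^j$ that
ends in a useful word. There are at least $q^j/2$ candidates. At any parameter,
distinct words $v\in I^j$ give separated points $\psi_{Wv}(u)$, by Lemma
\ref{separation}(b). By Lemma \ref{separation}(a), the parameters $\tau(v,u)$ are
therefore distinct. At $\tau=\tau(v,u)$, the point $y=\psi_{Wv}(u)\in L_n(\tau)$ is a
critical value. Call the candidate $v$ \emph{spoiled} if there is a critical value
$y'\in L_{n-l}(\tau)$ with $0\leq l\leq n$ and $(l,y')\neq(0,y)$. We count the
spoiled candidates.

Since $\Sigma$ is free, only finitely many parameters have a critical value at a
level below $m+|W|$. These account for a number of candidates that is bounded
independently of $n$. For the others, $l\leq j$. We claim that for
$0\leq k\leq n-l-m$, the point $f^k(y')$ has index $0$, is not separated from
$f^k(y)$, and has the same reduction as $f^k(y)$. For $k=0$, the point $y'$ has
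index $0$ because it is a steady critical value, and it is not separated from $y$
by Lemma \ref{separation}(a). Suppose that the first two assertions hold for $k$.
The point $f^k(y)$ reduces into $Y_0$, and $\rho$ has the same reduction at $f^k(y)$
and $f^k(y')$. By Lemma \ref{position}(b) and (c), the two points have the same
reduction. So the parent of $f^k(y')$ has index $0$, and by Lemma
\ref{separation}(b) it is not separated from $f^{k+1}(y)$. This proves the claim.

Let $u'=f^{n-l-m}(y')$, which is the specialization of a point of $L$. The claim and
Lemma \ref{separation}(c) show that $y'=\psi_{Wv'}(u')$, where $v'$ is $v$ with its
last $l$ letters removed. In particular $(l,u')\neq(0,u)$. If $l\leq l_0$, then
\eqref{useful} gives a $k$ for which $f^k(y)$ and $f^k(y')$ are separated, contrary to
the claim. Hence $l>l_0$ and $\tau(v,u)=\tau(v',u')$. The number of parameters of
this form is at most
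\[|L|\sum_{l>l_0}q^{j-l}<q^j/4.\]
So for all large $n$ there is a candidate $v$ that is not spoiled.

At $\tau=\tau(v,u)$, there is no critical value in $L_0(\tau),\dots,L_{n-1}(\tau)$,
and $y$ is the only one in $L_n(\tau)$. By Hensel's lemma, all points of $L_{n+1}$
are rational over $\C_p((t-\tau))$, except possibly the two children of
$\psi_{Wv}(u)$ given by \eqref{quadratic}. These two are conjugate over
$\C_p((t-\tau))$, because $\lambda(t,\psi_{Wv}(t,u(t)))$ has a simple zero at $\tau$.
\end{proof}

\section{Proofs of Main Theorems}

We use the Northcott property of Moriwaki's heights \cite{Moriwaki}. If $K$ is
finitely generated over $\Q$, there is a height function $\operatorname{ht}$ on
$\P^N(K)$ with finitely many points of bounded height, such that
$\operatorname{ht}\circ f=d\cdot\operatorname{ht}+O(1)$ for every endomorphism $f$ of
degree $d$ over $K$. Heights are bounded along a ray. So a ray contained in
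$\P^N(K)$ repeats a point, and its initial point is periodic.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $p_a$ and $U_a$ as in Section \ref{types}. We prove (a) for the normal subgroup
$\Gamma=\Gal(\overline K/K\overline k)$ of $\Gal(\overline K/K)$. This stronger
statement and (b) are unaffected by extension of the constant field. So we may
assume that $k$ is finitely generated over $\Q$. Since $\Q_{p_a}$ has infinite
transcendence degree over $k_0$, the given embedding of $k_0$ extends to an
embedding $k\to\overline\Q_{p_a}$, and then to an embedding
$\overline K\to\overline{\Q_{p_a}(t)}$ that fixes $t$. It carries each finite
extension of $K$ into a finite extension of $\Q_{p_a}(t)$. Degrees and Galois groups
can only decrease when the ground field grows. We may therefore apply Propositions
\ref{transitive}, \ref{primitive}, and \ref{transposition} over any finite extension
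of $K$.

\emph{Step 1: eventual stability.} Call $y\in\P^N(\overline K)$ \emph{stable} if,
for every $j$, the set $f^{-j}(y)$ has $D^j$ points and they are all conjugate over
$K(y)$. Children of stable points are stable. We show that every backward orbit
contains only finitely many points that are not stable.

Let $\beta\in\P^N(\overline K)$ be a point that is not periodic. Each step of a ray
has degree at most $D$. So a ray from $\beta$ with $[K(\gamma_n):K]\gg D^n$ has
$[K(\gamma_{n+1}):K(\gamma_n)]=D$ for all large $n$, and it contains a stable point.
By Proposition \ref{transitive}, the set of rays from $\beta$ with no stable point
is countable. It is invariant under $\Gal(\overline K/K(\beta))$. A countable orbit
of a profinite group is finite, by the Baire category theorem. So any such ray is
defined over a finite extension of $K$, which is impossible because $\beta$ is not
periodic. Thus every ray from $\beta$ contains a stable point, and the assertion
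follows from K\"onig's lemma. The backward orbit of a periodic point is the union of
a cycle and the backward orbits of finitely many points that are not periodic, so
the assertion holds for it too.

\emph{Step 2: reduction to a free set.} Let $T=\cO_f^-(\Sigma)$. This set is
infinite: otherwise each of its points would have exactly one child, contrary to
Proposition \ref{primitive}. Choose $m$ so large that
$S=\bigcup_{j<m}f^{-j}(\Sigma)$ contains $f(\Sigma)\cap T$ and every point of $T$
that is not stable. A forward orbit that has entered $S$ never returns to
$T\setminus S$. Hence $\Sigma'=f^{-m}(\Sigma)\setminus S$ is a nonempty free set,
and $T$ is the disjoint union of $S$ and $\cO_f^-(\Sigma')$. The pointwise
stabilizer of $S\cup\Sigma'$ is an open subgroup of $\Aut(T)$, equal to
$\Aut(\cO_f^-(\Sigma'))$. With $K'=K(f^{-m}(\Sigma))$, we also have
$K(f^{-(m+n)}(\Sigma))=K'(f^{-n}(\Sigma'))$. We will prove (b) in the stronger form
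that some prime of the field at level $n-1$ is unramified over $k(t)$ and ramifies at
level $n$. So we may replace $(K,\Sigma)$ by $(K',\Sigma')$ and assume that $\Sigma$
is free.

\emph{Step 3: the Galois group.} Apply Step 1 over the new field $K$, and choose $m$
so that all points of $L_m$ are stable. Let $u\in L_m$, let $n$ be large, and let
$y\in f^{-(n-m)}(u)$. All these points $y$ are conjugate over $K(u)$, and
$\Gal(\overline K/K(y))$ acts transitively on the $D$ children of $y$.

This action is primitive. By Proposition \ref{primitive}, some subgroup is
transitive on a set $\Delta$ of $e$ children and fixes the rest. Consider a system
of blocks of size $s<D$, so that $s\leq D/2<e$. A block that meets both $\Delta$ and
its complement is preserved by the subgroup and so contains $\Delta$, which is
impossible. Hence $\Delta$ is a union of blocks, and $s$ divides $\gcd(e,D)=1$.

Now apply Proposition \ref{transposition} to the free set $L_m$ and the point $u$.
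It gives a prime of $K(L_n)$ that is unramified over $k(t)$ and ramifies in
$K(L_{n+1})$. This proves (b). It also gives an element of $\Gamma$ that acts on
$L_{n+1}$ as a transposition of two children of some point of $f^{-(n-m)}(u)$.
Since $\Gamma$ is normal, we may take this point to be $y$. Join two children of $y$
by an edge if some element of $\Gamma$ acts on $L_{n+1}$ as their transposition.
The connected components of this graph are blocks for $\Gal(\overline K/K(y))$, and
there is at least one edge. So the graph is connected.

It follows that, for all $n$ from some $n_0$ on, $\Gamma$ induces every permutation
of $L_{n+1}$ that preserves each fiber of $f$. By induction and compactness, the
image of $\Gamma$ contains every automorphism of $\cO_f^-(\Sigma)$ that fixes
$L_{n_0}$ pointwise. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: generic}]
Scale $f$ so that one coefficient is $1$. Form $K'$ by adjoining to $K$ independent
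indeterminates $s$, $t$, and the coefficients of a tuple $G$. Put $F=sf-tG$, so that
$F+tG$ defines the map $f$. The coefficients of $F$ and $G$, together with $t$, are
algebraically independent over $\Q$. Extend them to a transcendence basis of $K'$,
and let $k$ be generated by the members of this basis other than $t$. Then $K'$ is
finite over $k(t)$. Each open set $U_a$ contains a pencil with algebraically
independent coefficients, so Theorem \ref{thm: main} applies. Its conclusion (a)
holds over $K'$, and hence over $K$, for every finite set $\Sigma\subset\P^N(K)$.

If $\beta$ is neither periodic nor postcritical, then $\cO_f^-(\beta)$ is the
complete $D$-ary tree, and so the index is bounded. If $\beta$ is periodic, then
every level contains a $K$-rational point. If $\beta$ is postcritical, then
$|f^{-n}(\beta)|<D^n$ for all large $n$. In either case
\[[K_{n+1}:K_n]\leq\tfrac12(D!)^{D^n}=\tfrac12|\Aut(T_{n+1})|/|\Aut(T_n)|\]
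for all large $n$, and the ratio is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: proportion}]
Each $U_a$ is open and stable under scaling, so it contains a full congruence class
of pencils over $\Z_{p_a}$ modulo some power of $p_a$. By the Chinese remainder
theorem, the integral pencils that lie in all three sets have positive lower
density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: growth}]
By Steps 2 and 3 above, there is an $m$ such that
$[K_{n+1}:K_n]\geq(D!)^{D^{n-m}}$ for all large $n$. This gives the first assertion.
For the second, the backward orbits of $\beta$ and $\beta'$ are disjoint. Conclusion
(a) for $\Sigma=\{\beta,\beta'\}$ shows that the Galois group of the compositum of
the two fields has finite index in the product of their Galois groups. This index
is the degree of their intersection over $K$.
\end{proof}

\end{document}
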